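\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[A solvability criterion for non-parabolic diffusion]{A sharp solvability criterion for non-parabolic diffusion problems in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t=\dv\sigma(Du)$ in any space dimension. The flux $\sigma$ is continuous, and its component along a segment is never constant on that segment. No symmetry, coercivity or growth condition is imposed. We show that if $\sigma$ is uniformly monotone on the \emph{boundary} of one convex body, then every Lipschitz datum with gradient strictly inside the body has a global weak solution whose gradient stays as near the body as we please. Conversely, if monotonicity fails on the boundary of a strictly convex body, some such data have no such solution. The proof rests on two geometric facts. The interior of the lamination hull of the graph of $\sigma$ is relatively open in an intersection of quadrics, and it contains the graph of a continuous monotone map. Every solution with bounded gradient of the resulting monotone equation is a uniform limit of exact solutions of the original one.
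\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
u_t=\dv\sigma(Du)&\text{in }\R^n\times(0,T),\\
u=u_0&\text{on }\R^n\times\{t=0\},
\end{cases}
\end{equation}
where $n\ge1$, the flux $\sigma:\OO\to\R^n$ is continuous on an open convex set $\OO\subset\R^n$, and $u_0$ is Lipschitz. For $\sigma=DW$, the equation is formally the gradient flow of $\int W(Du)\,dx$. It is well understood when $\sigma$ is monotone. Models of phase transitions \cite{Ho}, image enhancement \cite{PM} and nonconvex gradient flows \cite{Sl} lead to fluxes that are not monotone, and classical solutions then need not exist even for a short time \cite{Kic}.

By a \emph{weak solution} on an open set of $\R^{n+1}$ we mean a continuous function $u$ whose spatial gradient $Du$ lies a.e.\ in a compact subset of $\OO$ and which satisfies the equation in distributions. A weak solution of \eqref{main} must also attain $u_0$ continuously. It is \emph{global} if $T=\infty$.

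H\"ollig \cite{Ho} found infinitely many weak solutions for a piecewise linear flux in one dimension. Zhang \cite{Zh1,Zh2} recast the one-dimensional equation as a differential inclusion and treated fluxes of Perona--Malik and H\"ollig type. Kim and Yan extended this method to radial fluxes in all dimensions \cite{KY1,KY2,KY3}, and in \cite{KY4} they studied the asymptotics and the energy of solutions in one dimension. In these papers the flux has a prescribed shape, which allows explicit work with its lamination hull. For fluxes of general shape, Yan \cite{Ya} and Guo, Kim and Yan \cite{GKY} introduced the openness hypotheses called Conditions (OC) and $O_N$. Their theorems, which also cover systems, produce solutions near a \emph{given} subsolution with values in the open set. They do not say which fluxes have such a set, or which data have a subsolution. General data can be handled by Young measure solutions \cite{KP,De,Sl}, but these satisfy the equation only in an averaged sense.

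Our aim is to decide for which fluxes \eqref{main} is solvable with a gradient bound for all data. The answer turns out to depend only on the values of $\sigma$ on the boundary of the set of admissible gradients. There, uniform monotonicity is sufficient and monotonicity is necessary. Inside, the flux is arbitrary up to a mild nondegeneracy condition, which is automatic for analytic fluxes.

We keep the strategy of \cite{Zh1,KY1,KY4}: solve a monotone equation first, and then correct its solution by convex integration and Baire's theorem, in the form due to Kirchheim \cite{Kir}. For a general flux, neither a monotone equation nor an open set in which to oscillate is at hand, and our main task is to show that both exist. The hull may have empty interior, as for $\sigma(p)=(p_1^3-p_1,p_2)$. We prove that all such degeneracies are algebraic, even for a merely continuous flux, and that a hodograph transformation makes them linear. Convex integration under a given constraint was developed in \cite{MS,Kim}.

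The results are stated in Section \ref{s2}. Section \ref{s3} contains tools and the short proof of nonexistence. The hull is described in Section \ref{s4}, and a monotone flux inside it is built in Section \ref{s5}. Section \ref{s6} derives the existence theorems from a density lemma, whose proof occupies Section \ref{s7}.

\section{Statement of main results}\label{s2}

A \emph{convex body} is a compact convex set with nonempty interior. For a convex body $K\subset\OO$, put
\[
\theta(K)=\inf\left\{\frac{(\sigma(p)-\sigma(q))\cdot(p-q)}{|p-q|^2}\;:\;p,q\in\partial K,\ p\ne q\right\}.
\]
A Lipschitz function $u_0$ is \emph{$K$-admissible} if $Du_0$ lies a.e.\ in a compact subset of $\Int K$. For a matrix $A$, we write $A>0$ if $\xi\cdot A\xi>0$ for all $\xi\ne0$. Our nondegeneracy condition is the following.
\begin{itemize}
\item[(N)] For all $p\ne q$ in $\OO$, the function $(q-p)\cdot\sigma$ is not constant on the segment $[p,q]$.
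\end{itemize}

\subsection{Existence and nonexistence}

\begin{thm}[Global existence]\label{t1}
Let $\sigma$ satisfy {\rm(N)}, and let $K\subset\OO$ be a convex body with $\theta(K)>0$. Then \eqref{main} has a global weak solution for every $K$-admissible $u_0$.

It has uncountably many if $u_0$ is differentiable at some point, with a gradient $p_0$ such that
\begin{equation}\label{nonmon}
(\sigma(q)-\sigma(p_0))\cdot(q-p_0)<0\quad\text{for some }q\in\OO.
\end{equation}
\end{thm}

Since $\OO$ may be shrunk, there is a solution with $Du$ in any prescribed neighborhood of $K$. This conclusion fails as soon as $\theta(K)$ is negative.

\begin{thm}[Nonexistence]\label{t2}
Let $K\subset\OO$ be a strictly convex body with $\theta(K)<0$. Then $K$ has a neighborhood $\OO'$ with the following properties:
\begin{itemize}
\item[(1)] for some $K$-admissible $u_0$, problem \eqref{main} has no weak solution with $Du\in\OO'$, however small $T>0$ is;
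\item[(2)] for some real analytic $K$-admissible $u_0$, it has no global weak solution with $Du\in\OO'$.
\end{itemize}
\end{thm}

\subsection{Reduction to a monotone equation}

Theorem \ref{t1} comes from a principle that holds on every domain.

\begin{thm}[Approximation of a monotone flow]\label{t3}
Let $\sigma$ satisfy {\rm(N)}, and let $\theta(K)>0$. There is a continuous monotone map $m:\Int K\to\R^n$ with the following property. Let $E\subset\R^{n+1}$ be open, let $u^*$ be a weak solution of $u^*_t=\dv m(Du^*)$ on $E$, and let $\eta>0$ be continuous on $E$. Then $u_t=\dv\sigma(Du)$ has a weak solution $u$ on $E$ such that
\begin{itemize}
\item[(1)] $|u-u^*|\le\eta$, and $u-u^*$ extends continuously by zero to $\R^{n+1}$;
\item[(2)] for every $\zeta\in C_c^\infty(\R^{n+1})$,
\[
\int_E\big((u-u^*)\zeta_t-(\sigma(Du)-m(Du^*))\cdot D\zeta\big)\,dxdt=0.
\]
\end{itemize}
\end{thm}

Thus $u$ has the initial values, the Dirichlet values and the boundary flux of $u^*$. If $\eta$ decays in time, it also has the same large time behavior.

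\subsection{Affine data}

Guo, Kim and Yan \cite{GKY} show that, under Condition $O_N$, affine data on the whole boundary of a cylinder need not determine the solution. For scalar equations satisfying (N), we can say exactly when this happens.

\begin{thm}[Rigidity or flexibility]\label{t4}
Let $\sigma$ satisfy {\rm(N)}, and let $E=\Omega\times(0,T)$ be a bounded open cylinder. Consider the weak solutions $u\in C(\bar E)$ with $u=p\cdot x$ on $\partial E$, where $p\in\OO$. If $\sigma$ or $-\sigma$ is monotone, then $p\cdot x$ is the only one. Otherwise there are uncountably many, for each $p$ in a nonempty open set.
\end{thm}

\subsection{Remarks}

\begin{itemize}
\item (\emph{Analytic fluxes}) If $\sigma$ is real analytic and $\theta(K)>0$, then (N) holds after shrinking $\OO$. Indeed, a line with unit direction $\xi$ that meets $\Int K$ contains a point of $K$ where $\xi\cdot D\sigma\,\xi\ge\theta(K)$. By continuity, each line passing near enough to $K$ contains a point of $\OO$ where $\xi\cdot D\sigma\,\xi>0$, and analyticity gives (N).

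\item (\emph{Invariance of $K$}) If $\sigma\in C^1$, then $\theta$ remains positive when $K$ is slightly contracted towards an interior point. So Theorem \ref{t1} gives a solution with $Du\in\Int K$.

\item (\emph{Examples}) If $\sigma(p)=g(|p|)p$, then $\theta(\bar B_r)=g(r)$, so the criterion is a sign condition at a single radius. In particular, the Perona--Malik equation has uncountably many global solutions with bounded gradient for each nonconstant Lipschitz datum. All Lipschitz data also have global solutions for the non-radial, non-coercive energies $W=\log(1+\phi)$, where $\phi\ge0$ is analytic, $D^2\phi>0$ and $\phi\to\infty$ at infinity; take $K=\{\phi\le c\}$. The same holds for every polynomial flux whose homogeneous part $\sigma_N$ of top degree has $D\sigma_N(p)>0$ for $p\neq0$; take a large ball.

\item (\emph{Limitations}) We do not decide the borderline case $\theta(K)=0$. Our solutions of \eqref{main} are Lipschitz in $x$ and $\frac12$-H\"older in $t$. Unlike \cite{KY1,KY4}, where the data are smooth, we do not bound $u_t$.
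\end{itemize}

\section{Preliminaries and proof of nonexistence}\label{s3}

\subsection{Monotone equations}

Suppose that $u$ is continuous and $u_t=\dv\beta$, with $Du$ and $\beta$ bounded. Mollifying in $x$ gives
\begin{equation}\label{energy}
\partial_t(u^2/2)=\dv(u\beta)-\beta\cdot Du.
\end{equation}
On $\R^n\times(0,T)$, mollifying at the scale $|t-s|^{1/2}$ also gives
\begin{equation}\label{holder}
|u(x,t)-u(x,s)|\le C|t-s|^{1/2},
\end{equation}
where $C$ depends only on $n$ and the two bounds. In the next two lemmas, $m:\Int K\to\R^n$ is continuous and monotone, and $K_0\subset\Int K$ is compact and convex.

\begin{lem}\label{exist}
If $Du_0\in K_0$ a.e., then $u_t=\dv m(Du)$ has a global weak solution with datum $u_0$ and $Du\in K_0$.
\end{lem}

\begin{proof}
Subtracting a linear function, assume $0\in K_0$. Truncate and mollify $u_0$ to get bounded smooth data with gradients in $K_0$. Take the Yosida approximations of a maximal monotone extension of $m$, mollify them, and add $p/k$. This gives smooth, Lipschitz, uniformly monotone maps $m_k$ on $\R^n$ that converge to $m$ locally uniformly in $\Int K$.

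The regularized problems have classical solutions $u_k$ \cite[Chapter V, Theorem 8.1]{LSU}. The maximum principle for difference quotients gives $Du_k\in K_0$. By \eqref{holder}, along a subsequence $u_k\to u$ locally uniformly and $m_k(Du_k)\rightharpoonup\beta$ weakly$^*$. By \eqref{energy}, $m_k(Du_k)\cdot Du_k\to\beta\cdot Du$ in distributions. Hence, a.e., $(\beta-m(q))\cdot(Du-q)\ge0$ for all $q\in\Int K$. This forces $\beta=m(Du)$.
\end{proof}

The next proof is the usual blow-up argument of partial regularity theory; compare \cite{DM}.

\begin{lem}\label{partial}
Suppose that $m$ is smooth with $Dm>0$ on an open set $U'$. Let $u$ be a weak solution of $u_t=\dv m(Du)$ with $Du\in K_0$. Then a.e.\ point at which $Du\in U'$ has a neighborhood on which $u$ is smooth and $Du\in U'$.
\end{lem}

\begin{proof}
Each $p_0\in U'$ is the center of a ball $B\Subset U'$ such that, for $p\in B$ and $q\in K_0$,
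\begin{equation}\label{struct}
\begin{gathered}
(m(q)-m(p))\cdot(q-p)\ge c|q-p|^2,\\
|m(q)-m(p)-Dm(p)(q-p)|\le C|q-p|^2.
\end{gathered}
\end{equation}
The first inequality uses ellipticity near $p$ and monotonicity on the rest of $[p,q]$. Write $Z_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. For affine $l=l(x)$ with $Dl\in B$, \eqref{energy} and \eqref{struct} give
\begin{equation}\label{cacc}
\int_{Z_r}|Du-Dl|^2\le Cr^{-2}\int_{Z_{2r}}|u-l|^2.
\end{equation}
Let $(Du)_r$ and $\Phi(r)$ be the means over $Z_r$ of $Du$ and $|Du-(Du)_r|^2$. We claim that for some $\tau\in(0,\frac14)$ and $\epsilon>0$,
\[
(Du)_r\in\tfrac12B\ \text{ and }\ \Phi(r)<\epsilon\quad\Longrightarrow\quad\Phi(\tau r)\le\tau\Phi(r).
\]
Fix $\tau$, and suppose that no $\epsilon$ works. After scaling, there are solutions $u_k$ on $Z_1$, centered at the origin, with mean gradients $p_k\to p$, with $\Phi_k(1)=\epsilon_k^2\to0$, and with $\Phi_k(\tau)>\tau\epsilon_k^2$. Let $v_k=(u_k-p_k\cdot x-c_k)/\epsilon_k$ have mean zero. By the Poincar\'e inequality, the Aubin--Lions lemma and \eqref{struct}, a subsequence converges in $L^2(Z_1)$ to a solution of $v_t=\dv(Dm(p)Dv)$ with $\|v\|_{L^2}\le C$. On $Z_{2\tau}$, $v$ is within $C\tau^2$ of an affine function of $x$. So \eqref{cacc} gives $\tau\le C\tau^2$, which is false for small $\tau$.

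At a parabolic Lebesgue point of $Du$ with value $p_0$, the claim can be iterated for all nearby centers. By Campanato's criterion, $Du$ is H\"older continuous near this point. Schauder estimates for difference quotients then give smoothness.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

After a rotation and the subtraction of a linear function, we may assume that $\pm ae_1\in\partial K$ with $a>0$, and that the numbers $f_\pm=e_1\cdot\sigma(\pm ae_1)$ satisfy $f_+<f_-$. By strict convexity, the data
\[
(1-\tfrac1k)\,a|x_1|\qquad\text{and}\qquad(1-\tfrac1k)\,a(1+x_1^2)^{1/2}
\]
are $K$-admissible. We show that they satisfy (1) and (2), with $\OO'=K+B_{1/k}$, when $k$ is large.

Suppose not. The scaling $u\mapsto r^{-1}u(rx,r^2t)$ then gives, for infinitely many $k$, solutions on $\R^n\times[0,1]$ with gradients in $K+B_{1/k}$ and with data that depend only on $x_1$ and tend to $a|x_1|$. Average these solutions and their fluxes over the translations of $(x_2,\dots,x_n)$ in $[-k,k]^{n-1}$, and pass to a limit using \eqref{holder}. We get functions $u(x,t)$ and $b(x,t)$ of one space variable with
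\[
u_t=b_x,\qquad u(x,0)=a|x|,\qquad \big|u-a|x|\big|\le C.
\]
Moreover, $(u_xe_1,b)$ lies in the convex hull of $\{(p,e_1\cdot\sigma(p)):p\in K\}$. As $\pm ae_1$ are extreme points of $K$, we have $|u_x|\le a$, and for each $\epsilon>0$,
\[
|b-f_\pm|\le\epsilon+C_\epsilon(a\mp u_x).
\]
The function $a-u_x\ge0$ is integrable on $(0,\infty)\times(0,1)$. Therefore $b(\cdot+N,\cdot)\to f_+$ in $L^1((0,1)^2)$ as $N\to\infty$. Testing the equation with a bump function supported in $(N,N+1)$, we find that the nonincreasing function $u(x,1)-ax$ has limit $0$ at $+\infty$. So $u(x,1)\ge ax$ for all $x$. By symmetry, $b(\cdot-N,\cdot)\to f_-$ and $u(x,1)\ge-ax$. But with $\chi_N=\min\{1,(N+1-|x|)_+\}$,
\[
0\le\int\chi_N\,(u(x,1)-a|x|)\,dx=-\int_0^1\!\!\int b\,\chi_N'\,dxdt\longrightarrow f_+-f_-<0.
\]
This contradiction proves the theorem. \qed

\subsection{Fields and levels}

For $z=(p,\beta)\in\R^n\times\R^n$, let $Q(z)=p\cdot\beta$. We say that $z$ lies \emph{over} $p$. A segment $[z_1,z_2]$ is \emph{null} if $Q(z_1-z_2)=0$; this includes \emph{vertical} segments, which lie over one point. For every $s$, the function $Q(\cdot-s)$ is affine on null segments. A set is \emph{$\Lambda$-convex} if it contains each null segment whose endpoints it contains. It is \emph{monotone} if $Q(z_1-z_2)\ge0$ for all its points $z_1,z_2$.

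A \emph{field} over a convex set $P\subset\R^n$ is a bounded set $G\subset P\times\R^n$ whose fibers $G(p)=\{\beta:(p,\beta)\in G\}$, $p\in P$, are nonempty and convex. We write $\cl G$ for the field with fibers $\overline{G(p)}$. A field is \emph{lower semicontinuous} (lsc) if, whenever $p_k\to p$, each point of $G(p)$ is a limit of points of $G(p_k)$. This property depends only on $\cl G$. It is preserved by unions, by fiberwise convex hulls, and by intersections with open sets. If $G$ is lsc or compact, then its part over a segment is connected, since the projection is open or closed and has connected fibers.

Given a line with direction $\xi\ne0$, the \emph{level} of a point $(p,\beta)$ over it is $\xi\cdot\beta$. A \emph{slice} of $G$ is the set of its points that lie over one line and have one level. Any two points of a slice are joined by a null segment. We call $G$ \emph{almost $\Lambda$-convex} if, over each line, all but countably many of its slices are convex.

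\begin{lem}\label{level}
Let $G$ be an lsc or compact field whose slice of level $c$ over a given line is convex. If two fibers over this line contain points of level $\ge c$, then so does each fiber between them. For an almost $\Lambda$-convex $G$, the same holds for every $c$ with ``$>c$'' in place of ``$\ge c$''.
\end{lem}

\begin{proof}
Suppose that an intermediate fiber contains a point of level $<c$. By connectedness there are points of level $c$ on both sides of it, and the segment between them meets the fiber. For the last statement, raise $c$ slightly to a level with a convex slice.
\end{proof}

\subsection{A lower semicontinuous hull}

The ordinary lamination hull need not be lsc, because null connections can be isolated. We therefore laminate only at stable levels.

Let $G$ be an lsc field over an open convex set. A slice is \emph{regular} if none of its points is a local maximum or a local minimum of the level on the part of $G$ over that line. A function on a separable metric space has at most countably many local extreme values. So over each line all but countably many slices are regular. Add to $G$ all segments with both endpoints in one regular slice, take fiberwise convex hulls, and call the result $G^+$. The \emph{hull} of $G$ is
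\[
\widehat G=G\cup G^+\cup G^{++}\cup\cdots.
\]
Each point of $\widehat G$ is reached from $G$ by filling in finitely many null segments.

\begin{lem}\label{hull}
The hull $\widehat G$ is an almost $\Lambda$-convex lsc field. If $G'$ is any almost $\Lambda$-convex lsc field with $G\subset\cl G'$, then $\widehat G\subset\cl G'$.
\end{lem}

\begin{proof}
Let $G'$ be any lsc field with $G\subset\cl G'$. Let $z_i=(p_i,\beta_i)$, $i=1,2$, with $p_1\ne p_2$, belong to a regular slice of $G$ of level $c$. Given $\epsilon>0$, the set $G'\cap\{|\beta-\beta_i|<\epsilon\}$ is an lsc field over a ball $B_\rho(p_i)$ with $\rho<\epsilon$. By regularity, it has points over the given line with levels above $c+\delta$ and below $c-\delta$, for some $\delta>0$. This remains true over all nearby parallel lines. By connectedness, over each of these lines it attains every level $c'\in(c-\delta,c+\delta)$. Thus, over each nearby parallel line and at each such level, there is a segment with endpoints in $G'$ that is within $2\epsilon$ of $[z_1,z_2]$.

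Taking $G'=G$ and $c'$ regular shows that $G^+$ is lsc. Hence so is $\widehat G$. If $G'$ is almost $\Lambda$-convex, taking $c'$ with a convex slice gives $G^+\subset\cl G'$, and we iterate. Finally, the slice of $\widehat G$ is convex at each level that is regular for all of $G,G^+,G^{++},\dots$.
\end{proof}

\section{Structure of the hull}\label{s4}

From now on (N) is in force. We replace $\OO$ by a bounded open convex set whose closure lies in the original one, so that $\sigma$ is continuous on $\bar\OO$. The new set can be chosen to contain any given compact subset of the old one.

Let $H$ be the hull of the graph of $\sigma$ over $\OO$. Let $R(p)$ be the relative interior of $H(p)$, let $L(p)$ be its affine hull, and let $V(p)$ be the linear space parallel to $L(p)$. Put
\[
U=\{p\in\OO:V(p)\ne\{0\}\},\qquad R_\epsilon=\{(p,\beta)\in R:|\beta-\sigma(p)|<\epsilon\}.
\]
Then $U$ is open, $R$ and $R_\epsilon$ are lsc fields, and $R(p)=\{\sigma(p)\}$ for $p\notin U$.

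\begin{thm}\label{structure}
The field $R$ has the following properties.
\begin{itemize}
\item[(1)] Let $0\ne\xi\perp V(p)$ and $c=\xi\cdot\sigma(p)$. Over the line $p+\R\xi$, all points of $R$ have level $>c$ on one side of $p$, and level $<c$ on the other side.
\item[(2)] $R$ is $\Lambda$-convex, and its nontrivial null segments lie over $U$.
\item[(3)] $R=\widehat{R_\epsilon}$ for every $\epsilon>0$.
\item[(4)] Over a component $U_0$ of $U$, the spaces $L(p)$ form a real analytic affine bundle $L$, in which $R$ is open. Let $\mathcal P$ be the space of all functions
\begin{equation}\label{F}
F(p,\beta)=\alpha\,p\cdot\beta+e\cdot\beta+a\cdot p+c\qquad(\alpha,c\in\R,\ e,a\in\R^n)
\end{equation}
that vanish on this bundle. For each $p\in U_0$, the map $F\mapsto\alpha p+e$ is an isomorphism of $\mathcal P$ onto $V(p)^\perp$. In particular, $L$ is the common zero set of $\mathcal P$ over $U_0$.
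\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: proof of {\rm(1)}.} All of $H(p)$ has level $c$. By Lemma \ref{level}, levels $>c$ occur in $H$ on at most one side of $p$, and likewise for levels $<c$. By (N), $\xi\cdot\sigma\ne c$ on a dense subset of the line. So on one side all levels are $\ge c$, and a dense set of fibers contains levels $>c$. By Lemma \ref{level} all fibers on that side do, and then their relative interiors have only levels $>c$. The other side is symmetric.

\emph{Step 2: the dimension is locally constant.} Let $p_0\in U$, and take two distinct points of $H(p_0)$. By lower semicontinuity there are a ball $B$ about $p_0$, an open set $\Xi\ne\emptyset$ of directions, and an open interval $I\ne\emptyset$ such that
\[
I\subset\xi\cdot H(p)\quad\text{for all }p\in B,\ \xi\in\Xi.
\]
Over a line with direction $\xi\in\Xi$, choose a convex slice $\Sigma$ of $H$ with level in $I$. Over the points $p\in B$ of the line, its fibers have dimension $\dim\Sigma-1$. They are also proper hyperplane sections through the relative interior of $H(p)$. Hence $\dim V(p)=\dim\Sigma$ there. Since $\Xi$ contains a basis, $\dim V$ is constant near $p_0$. Denote its value on the component $U_0$ by $d$.

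A point of $R(p_0)$ is relatively interior to a $d$-simplex in $H(p_0)$. Nearby fibers contain nearby simplices, and these span $L(p)$. So $L$ is continuous and $R$ is open in $L$.

\emph{Step 3: proof of {\rm(2)} and {\rm(3)}.} Vertical segments cause no difficulty. Let $z_1,z_2\in R$ lie over $p_1\ne p_2$ and have the same level $c$ for $\xi=p_2-p_1$. By (1), $\xi\not\perp V(p_i)$, so both fibers contain levels above and below $c$. By Lemma \ref{level}, so do the fibers between them. In particular $[p_1,p_2]\subset U$. Moving $z_1,z_2$ slightly in their fibers, to a common level with a convex slice, we see that $[z_1,z_2]\subset\cl H$.

Let $(p,\beta)$ be an interior point of this segment. Moving $z_1$ in its fiber at the fixed level $c$ makes $\beta$ sweep out a $(d-1)$-dimensional neighborhood of itself in $\overline{H(p)}\cap\{\xi\cdot\beta=c\}$. This section has dimension $d-1$ and meets $R(p)$. Its relative interior therefore lies in $R(p)$, which proves (2).

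By (2), $\widehat{R_\epsilon}\subset R$. By Lemma \ref{hull}, $H\subset\cl\widehat{R_\epsilon}$. Convex sets with the same closure have the same relative interior, and (3) follows.

\emph{Step 4: analyticity.} Let $p,q\in B$ be distinct, with $q-p$ parallel to $\xi\in\Xi$. For $0<\lambda<1$ we have
\begin{equation}\label{interp}
\begin{split}
L((1-\lambda)p+\lambda q)=\{(1-\lambda)\beta+\lambda\gamma:\ &\beta\in L(p),\ \gamma\in L(q),\\ &\xi\cdot\beta=\xi\cdot\gamma\}.
\end{split}
\end{equation}
Indeed, the pairs $(\beta,\gamma)$ on the right form an affine space of dimension $2d-1$. By (2), a nonempty open part of it is mapped into the left side, hence all of it is. The image has dimension at least $d$, because we can vary the level, and then $\beta$ at a fixed level. So equality holds.

All ranks in \eqref{interp} are constant. Thus the left side is analytic in $\lambda$ and in any parameters on which $L(p)$ and $L(q)$ depend analytically. Take a parallelepiped in $B$, centered at $p_0$, with edges parallel to vectors of $\Xi$. By induction on the dimension of its faces, $L$ is analytic in its interior.

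\emph{Step 5: null lines in $L$.} If $d=n$, then $\mathcal P=\{0\}$ and we are done. Assume $d<n$. Let $z\in R$ lie over $p\in U_0$, and let $g$ be the restriction of $Q$ to the tangent space $T_zL$. Let $\xi\not\perp V(p)$. Near $z$, the slice of $R$ through $z$ over $p+\R\xi$ is a manifold with tangent space $\{(t\xi,b)\in T_zL:\xi\cdot b=0\}$. It is convex, hence flat. Consequently:
\begin{equation}\label{lines}
\begin{gathered}
\text{each null vector $(\xi,b)$ of $g$ with $\xi\not\perp V(p)$}\\
\text{is the direction of a segment in $L$ centered at $z$.}
\end{gathered}
\end{equation}
These vectors form a nonempty open part of the smooth locus of the cone $\{g=0\}$.

We claim that $g$ has rank at least $3$ at some point of $R$ over $U_0$. The space $T_zL$ contains $\{0\}\times V(p)$ and projects onto $\R^n$, so the rank is at least $2d$. Let $d=1$, and write $L$ locally as $\beta=\mu(p)+\tau v(p)$, $\tau\in\R$. Then
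\[
g=\dot\tau\,\xi\cdot v+\xi\cdot(D\mu+\tau Dv)\xi.
\]
If the rank were $2$ throughout $R$, both $\xi\cdot D\mu\,\xi$ and $\xi\cdot Dv\,\xi$ would vanish on $v^\perp$. For unit $\xi$ they would then be locally bounded by $C|\xi\cdot v|$. Start from $p$ in a direction $\xi\perp v(p)$. By Gronwall's inequality, $\xi\cdot v$ stays zero, and so $\xi\cdot\mu$ stays constant. Since $\sigma$ is a section of $L$, this contradicts (N).

\emph{Step 6: the equations of $L$.} We use a classical argument of projective differential geometry. Put $X(z)=(1,z,Q(z))\in\R^{2n+2}$. Take local coordinates on an open part of $R$ where $g$ has rank at least $3$, and let $T$ be the span of $X$ and its first derivatives.

The map $X$ is affine on null segments. So the quadratic form $(\partial_{ij}X)$, taken modulo $T$, vanishes on the vectors in \eqref{lines}. A form of rank at least $3$ is irreducible, so these vectors are Zariski dense in $\{g=0\}$. Hence
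\[
\partial_{ij}X\equiv g_{ij}Y\pmod T
\]
for a smooth vector field $Y$. Restrict to an open set where $T'=T+\R Y$ has constant dimension. Differentiating once more gives
\[
g_{ij}\partial_kY\equiv\partial_{ijk}X\equiv g_{ik}\partial_jY\pmod{T'}.
\]
Since $g$ has rank greater than one, every $\partial_kY$ lies in $T'$. So $T'$ is locally constant, and its dimension is at most $n+d+2$. By analyticity, $X$ maps the whole connected manifold $L$ into one such space. Thus $\dim\mathcal P\ge n-d$.

For $F\in\mathcal P$ and $p\in U_0$, the vector $D_\beta F=\alpha p+e$ lies in $V(p)^\perp$. If it is zero, then $F(q,\beta)=(\alpha\beta+a)\cdot(q-p)$. Hence $(\alpha\sigma(q)+a)\cdot(q-p)=0$ for $q$ near $p$. Condition (N) forces $\alpha=0$, and then $F=0$. So the map in (4) is injective, and it is onto since $\dim V(p)^\perp=n-d$.
\end{proof}

\section{A monotone flux inside the hull}\label{s5}

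Let $K\subset\OO$ be a convex body with $\theta(K)>0$, and put $U'=U\cap\Int K$. This section is devoted to the following result.

\begin{thm}\label{section}
There is a continuous monotone map $m:\Int K\to\R^n$ with $m(p)\in R(p)$ for all $p$, which is smooth with $Dm>0$ on $U'$.
\end{thm}

We begin with its local version.

\begin{lem}\label{local}
Let $s\in R$ lie over $p\in K$.
\begin{itemize}
\item[(1)] If $p\notin U$, then $Q(w-s)>0$ for all $w\in R$ over $K\setminus\{p\}$. If also $p\in\Int K$, this holds for all $w\in R\setminus\{s\}$.
\item[(2)] If $p\in U$, then $s$ lies on the graph of a smooth local section $\mu$ of $R$ with $D\mu>0$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\xi\perp V(p)$ and that $p+\R\xi$ meets $K$ in a nontrivial segment. The ends of this segment lie on $\partial K$, so $\xi\cdot\sigma$ is larger at the forward end. In Theorem \ref{structure}(1), the higher levels must therefore be on the forward side of $p$. This proves (1).

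Let $p\in U$ and $0\ne\xi\perp V(p)$. Choose $F\in\mathcal P$ with $\alpha p+e=\xi$. For any section $\mu$ of $L$, including $\sigma$, and for small $t$,
\[
(1+\alpha t)\,\xi\cdot\mu(p+t\xi)=-a\cdot(p+t\xi)-c.
\]
So $\xi\cdot\mu(p+t\xi)$ is a fractional linear function of $t$ that does not depend on $\mu$. It is not constant, by (N). Hence $\xi\cdot D\mu(p)\xi\ne0$ for smooth $\mu$. This number is positive for $p\in\Int K$ by the first paragraph, and then for $p\in\partial K$ by continuity.

Now take a smooth section of $L$ through $s$ and add $k\Pi(q)(q-p)$ to it, where $\Pi(q)$ is the orthogonal projection onto $V(q)$. For large $k$ its derivative is positive near $p$. Near $p$ its graph lies in $R$, since $R$ is open in $L$.
\end{proof}

The proof of Theorem \ref{section} takes six steps. In spirit it resembles the extension of monotone sets by finite intersections \cite{DF}, but the extension has to stay in $R$.

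\subsection*{Step 1: boundary values}

Given $p_i\in U$ and $\beta_i\in R(p_i)$, put $v_i(p)=\chi_i(p)\Pi(p)(\beta_i-\sigma(p_i))$, where $\chi_i$ is a cutoff function near $p_i$. If its support is small, then $\sigma+v_i$ is a section of $H$ that lies in $R$ wherever $\chi_i>0$. Choose countably many $p_i$ so that the sets $\{\chi_i>0\}$ cover $U$. Choose $\epsilon_i>0$ with $\sum\epsilon_i<1$ and $\sum\epsilon_i\operatorname{Lip}(v_i)<\theta(K)$. By convexity, $\sigma+\sum\epsilon_iv_i$ is a continuous section of $R$. Let $S$ be its graph over $\partial K$. Then $S\subset R$ is compact, and
\[
Q(s-s')>0\quad\text{for all distinct }s,s'\in S.
\]
For the rest of this section all fields are over $K$, and $R$ is restricted to $K$. Define
\[
G=S\cup\{w\in R\text{ over }\Int K:\ Q(w-s)>0\text{ for all }s\in S\}.
\]
This set is $\Lambda$-convex. We do not yet know that its fibers are nonempty.

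\subsection*{Step 2: cutting}

Let $G'$ be a $\Lambda$-convex field, lsc or compact, that contains $S$ and a point $s$. We use two facts.
\begin{itemize}
\item[(a)] If $S\cup\{s\}$ is monotone, then over each $q\in K$ there is a point $w\in G'$ with $Q(w-s)\ge0$.
\item[(b)] Let $s\in G$, and let $G'\subset R$ be lsc and contain a neighborhood of $s$ in $R$. Then $\{s\}\cup\{w\in G':Q(w-s)>0\}$ is a $\Lambda$-convex lsc field containing $S$.
\end{itemize}
To see this, let $s$ lie over $p\ne q$, and measure levels with $\xi=q-p$. The ray from $p$ through $q$ leaves $K$ below a point $s'\in S$, whose level is at least that of $s$. So (a) follows from Lemma \ref{level}.

In (b), the level of $s'$ is strictly higher. By Lemma \ref{local}, whenever $q_k\to p$ in $K\setminus\{p\}$, there are points $w_k\in R$ over $q_k$ with $w_k\to s$ and $Q(w_k-s)>0$ for large $k$. This gives lower semicontinuity at $s$. It also gives a point of $G'$ over $(p,q)$ with a strictly higher level than $s$. By Lemma \ref{level}, the new fiber over $q$ is nonempty. The other assertions are clear.

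\subsection*{Step 3: the field $G$}

Let $s_0\in G$ and $r>0$. We claim that, for some $\delta>0$, the set
\begin{equation}\label{N}
N=\{w:Q(w-s_0)>\delta(|w-s_0|-r)\}
\end{equation}
meets $G$ over every $q\in K$. Note that $N$ is open and $\Lambda$-convex.

Apply (b) to $R$ and $s_0$, and use lower semicontinuity and compactness. We get $c>0$ such that over each $q$ there is a point $w\in R$ for which either $Q(w-s_0)\ge c$, or else $Q(w-s_0)\ge0$ and $|w-s_0|<r$. After decreasing $c$, each $w\in S$ satisfies the same alternative. So for small $\delta$, $R\cap N$ is a $\Lambda$-convex lsc field containing $S$. This proves the claim for $q\in\partial K$.

Let $q\in\Int K$, and let $Y$ be the convex set of points of $R\cap N$ over $q$. Apply (b) successively to $R\cap N$ and distinct points $s_1,\dots,s_k\in S$. We find a point of $Y$ at which all the functions $Q(\cdot-s_j)$ are positive. Over $q$, the functions $Q(\cdot-s)$, $s\in S$, form a compact family of affine functions. Its convex hull is compact, and we have just seen that each member of it is positive somewhere on $Y$. By the minimax theorem, all these functions exceed a positive constant at one point of $\bar Y$. They are then positive at a nearby point of $Y$, which proves the claim.

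Taking $s_0\in S$ shows that $G$ is a field. It is lsc, because a point $w\in N$ whose base point is within $\delta/2$ of that of $s_0$ satisfies $|w-s_0|<2r$. By Michael's theorem \cite[Theorem 3.1$'''$]{Mi}, an lsc map from a metric space to the nonempty convex subsets of $\R^n$ has a continuous selection. Let $\varphi$ be a continuous section of $G$. Its graph contains $S$.

\subsection*{Step 4: compact subfields}

We claim that each compact set $Z\subset G$ is contained in a compact $\Lambda$-convex set $G^*\subset\cl G$. The closure of $G$ in $\R^{2n}$ cannot serve here, since its fibers may be larger than those of $\cl G$.

Put $\omega(t)=\delta(t-r)_+$. Let $G_{\delta,r}$ be the set of all $s\in K\times\R^n$ such that
\begin{equation}\label{Gdr}
\sup\{Q(w-s)-\omega(|w-s|):w\in G\text{ over }q\}\ge0\quad\text{for every }q\in K.
\end{equation}
This set is closed, and it grows as $\delta$ decreases. Taking $q=p$ shows that $\dist(\beta,G(p))\le r$ for each $(p,\beta)\in G_{\delta,r}$. In particular it is compact.

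\emph{The set $G_{\delta,r}$ is $\Lambda$-convex.} Let $s_1,s_2\in G_{\delta,r}$, with $s_1-s_2=(\xi,b)$ and $\xi\cdot b=0$. Let $s=\lambda s_1+(1-\lambda)s_2$, where $0<\lambda<1$, and fix $q\in K$ and $\epsilon>0$. The sets
\[
G_i=\{w\in G:Q(w-s_i)>\omega(|w-s_i|)-\epsilon\}\qquad(i=1,2)
\]
are lsc fields. We look for $w_i=(q_i,\beta_i)\in G_i$ such that
\begin{equation}\label{cell}
\lambda q_1+(1-\lambda)q_2=q,\qquad w_1-w_2\in\R\xi\times\xi^\perp.
\end{equation}
If $\xi=0$ or $q\in\partial K$, any points over $q$ will do. Otherwise put
\[
q_1=q+(1-\lambda)t\xi,\qquad q_2=q-\lambda t\xi,
\]
where $t$ ranges over the largest interval $[t_-,t_+]$ on which $q_1,q_2\in K$. Here $t_-<0<t_+$. The triples $(t,\beta_1,\beta_2)$ with $\beta_i\in G_i(q_i)$ form a connected set, by lower semicontinuity. At $t=t_\pm$ one of the $w_i$ belongs to $S$, so that
\[
0<Q(w_1-w_2)=t_\pm\,\xi\cdot(\beta_1-\beta_2).
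\]
Hence $\xi\cdot(\beta_1-\beta_2)$ vanishes for some triple, which gives \eqref{cell}.

The form $Q$ vanishes on $\R\xi\times\xi^\perp$. So $w=\lambda w_1+(1-\lambda)w_2$ is a point of $G$ over $q$, and the segment $[w_1-s_1,w_2-s_2]$ is null. Since $\omega(|\cdot|)$ is convex,
\[
Q(w-s)=\lambda Q(w_1-s_1)+(1-\lambda)Q(w_2-s_2)>\omega(|w-s|)-\epsilon.
\]
Thus $s$ satisfies \eqref{Gdr}.

\emph{For each $r$, we have $Z\subset G_{\delta,r}$ when $\delta$ is small.} Given $s_0\in Z$, take $N$ as in \eqref{N}, with $r/2$ in place of $r$. Let $s\in G$ be close to $s_0$, and apply (a) to $G\cap N$. Over each $q$ we get $w\in G\cap N$ with $Q(w-s)\ge0$. As $G$ is bounded, also $Q(w-s)\ge\delta(|w-s|-r)$ if $s$ is close enough to $s_0$. So $G_{\delta,r}$ contains a neighborhood of $s_0$ in $G$, and we conclude by compactness.

Choose $\delta_k$ with $Z\subset G_{\delta_k,1/k}$. Then $G^*=\bigcap_kG_{\delta_k,1/k}$ has the required properties.

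\subsection*{Step 5: a multivalued section}

If $U'=\emptyset$, then $m=\sigma$ is monotone by Lemma \ref{local}(1). Assume $U'\ne\emptyset$. Over $\Int K$, the set $G$ is open in $R$. So by Lemma \ref{local}(2) we can cover $U'$ by balls $B_i\Subset U'$, $i\ge1$, over each of which there is a compact graph $P_i\subset G$ of a smooth, uniformly monotone map on $\bar B_i$.

Fix $i$, and apply Step 4 to the union of $P_i$ and the graph of $\varphi$. The resulting set $G^*$ is a compact $\Lambda$-convex field. Let $M_i$ be maximal among the monotone subsets of $G^*$ that contain $S\cup P_i$. Then
\[
M_i=\{w\in G^*:Q(w-s)\ge0\text{ for all }s\in M_i\}.
\]
By (a) and induction, imposing finitely many of these inequalities leaves a compact $\Lambda$-convex field containing $M_i$. By compactness, $M_i$ is itself a field. Over $B_i$ it equals $P_i$, since a continuous monotone map on an open set has no proper monotone extension over that set.

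Put $M(p)=\sum_i2^{-i}M_i(p)$. This is a compact monotone field in $\cl H$. Over $B_i$ one summand lies in $R$ and is uniformly monotone. Hence $M(p)\subset R(p)$ for all $p\in\Int K$, and locally on $U'$ there is $c>0$ with
\begin{equation}\label{strong}
(\beta_1-\beta_2)\cdot(q_1-q_2)\ge c|q_1-q_2|^2\quad\text{for }\beta_j\in M(q_j).
\end{equation}

\subsection*{Step 6: smoothing}

We apply a Yosida approximation with a variable parameter. Below, $c$ and $C$ are locally uniform on $U'$ and depend only on $M$ and $L$. Let $h>0$ be a continuous function on $U'$, to be taken small. Choose a smooth $\lambda>0$ on $U'$ with $\lambda+|D\sqrt\lambda|\le h$; for $\sqrt\lambda$ one can take a locally finite sum of small bump functions. By Kakutani's theorem and monotonicity, for each $p\in U'$ there is a unique $\beta(p)$ with
\[
\beta(p)\in M(q),\qquad q=p-\lambda(p)\beta(p)\in U'.
\]
Let $\Delta$ denote increments between a point $p$ and a sufficiently close point. Then
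\[
\Delta q=\Delta p-\lambda\Delta\beta+O\big(h\sqrt\lambda\,|\Delta p|\big).
\]
For small $h$, this gives $|\Delta q|^2\ge\frac18|\Delta p|^2-\lambda^2|\Delta\beta|^2$. Hence, by \eqref{strong},
\begin{equation}\label{yos}
\begin{split}
\Delta p\cdot\Delta\beta&\ge c|\Delta q|^2+\lambda|\Delta\beta|^2-Ch\sqrt\lambda\,|\Delta p||\Delta\beta|\\
&\ge\tfrac c{16}|\Delta p|^2+\tfrac\lambda2|\Delta\beta|^2.
\end{split}
\end{equation}
In particular, $\beta$ is locally Lipschitz.

Let $\pi_p$ be the orthogonal projection onto $L(p)$, and put $m_1(p)=\pi_p\beta(p)$. Since $\beta=\pi_q\beta$, we have $m_1=\beta+\lambda\Psi(p,\beta,\lambda)$, where $\Psi=(\pi_p\beta-\pi_{p-\lambda\beta}\beta)/\lambda$ is smooth up to $\lambda=0$. Therefore
\[
|\Delta m_1-\Delta\beta|\le C(\lambda|\Delta\beta|+h|\Delta p|).
\]
With \eqref{yos}, this gives $\Delta p\cdot\Delta m_1\ge\frac c{32}|\Delta p|^2$ for small $h$. Over compact subsets of $U'$, $M$ is compact and contained in $R$, which is open in $L$. So for small $h$, $m_1$ is a section of $R$, and $|m_1-\beta|<\dist(p,\partial U')$.

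Locally, write $m_1=\mu+\sum_j\tau_jv_j$, with a smooth section $\mu$ of $L$, a smooth frame $v_j$ of $V$, and Lipschitz functions $\tau_j$. Mollify the $\tau_j$. This gives smooth sections of $L$ that converge uniformly to $m_1$. Their derivatives differ from the mollifications of $Dm_1$ by uniformly small terms, so their symmetric parts are eventually at least $c/64$. Patch such sections $m^{(i)}$ with a locally finite partition of unity $\chi_i$. The extra term in the derivative is $\sum_i(m^{(i)}-m_1)\otimes D\chi_i$, which can be made as small as we like. We obtain a smooth section $m$ of $R$ over $U'$ with $Dm>0$ and $|m-\beta|<\dist(p,\partial U')$.

Put $m=\sigma$ on $\Int K\setminus U'$. There $M(p)=\{\sigma(p)\}$, and $M$ is closed, so $m$ is continuous on $\Int K$. On a line with direction $\xi$, the continuous function $\xi\cdot m$ increases on each interval contained in $U'$. It is nondecreasing on the complement of these intervals, because $M$ is monotone. Hence it is nondecreasing, and Theorem \ref{section} is proved. \qed

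\section{Construction of weak solutions}\label{s6}

A \emph{subsolution} on an open set $E_0\subset\R^{n+1}$ is a smooth pair $(u,\beta)$ with
\[
u_t=\dv\beta,\qquad Du\in U,\qquad\beta\in R(Du).
\]
A \emph{modification} of it is a subsolution that agrees with it outside a compact subset of $E_0$. The following lemma is proved in Section \ref{s7}.

\begin{lem}[Density lemma]\label{density}
Let $(u,\beta)$ be a subsolution on $E_0\ne\emptyset$, and let $\delta>0$ be continuous on $E_0$.
\begin{itemize}
\item[(1)] For each compact $E_1\subset E_0$ and $\epsilon>0$, there is a modification $(u',\beta')$ with $|u'-u|<\delta$ such that $|\beta'-\sigma(Du')|<\epsilon$ on $E_1$ outside a set of measure less than $\epsilon$.
\item[(2)] There is a modification with $|u'-u|<\delta$ and $u'\not\equiv u$.
\end{itemize}
\end{lem}

\subsection{Baire's category method}

\begin{pro}\label{baire}
Let $u^*$ be continuous on an open set $E$, with $Du^*\in\OO$ a.e.\ and $u^*_t=\dv\beta^*$. Suppose that $(u^*,\beta^*)$ is a subsolution on an open set $E_0\subset E$, and that $\beta^*=\sigma(Du^*)$ a.e.\ in $E\setminus E_0$. Then the conclusion of Theorem \ref{t3} holds with $\beta^*$ in place of $m(Du^*)$. If $E_0\ne\emptyset$, it holds for uncountably many $u$.
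\end{pro}

\begin{proof}
We may assume $E_0\ne\emptyset$. Let $X_0$ consist of the first components $u$ of the modifications of $(u^*,\beta^*)$ with $|u-u^*|<\eta$. Each modification is extended to $E$ by $(u^*,\beta^*)$. Let $X$ be the closure of $X_0$ in the uniform metric. It is a nonempty complete metric space. Its elements satisfy $Du\in\bar\OO$ and property (1) of Theorem \ref{t3}.

Let $Y=L^1(E,e^{-|x|-|t|}dxdt;\R^n)$. The map $u\mapsto D(u-u^*)$ from $X$ to $Y$ is the pointwise limit of continuous maps, obtained by mollifying $u-u^*$. So its points of continuity form a residual set in $X$ \cite[Chapter 10]{Da}.

Let $u$ be such a point. By Lemma \ref{density}(1), there are modifications $(u_k,\beta_k)$ with $u_k\in X_0$, $u_k\to u$ uniformly, and $\beta_k-\sigma(Du_k)\to0$ in $Y$. By continuity at $u$, $Du_k\to Du$ in $Y$. Hence $\beta_k\to\sigma(Du)$ in $Y$. For $\zeta\in C_c^\infty(\R^{n+1})$ we have
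\[
\int_E\big((u_k-u^*)\zeta_t-(\beta_k-\beta^*)\cdot D\zeta\big)\,dxdt=0.
\]
In the limit this is property (2), and it implies that $u$ is a weak solution.

By Lemma \ref{density}(2), $X$ has no isolated points. So its residual subsets are uncountable.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Take $m$ from Theorem \ref{section}, and put $\beta^*=m(Du^*)$. Let $E_0$ be the largest open set on which $u^*$ is smooth and $Du^*\in U'$. There $(u^*,\beta^*)$ is a subsolution. By Lemma \ref{partial}, a.e.\ outside $E_0$ we have $Du^*\notin U$, and hence $\beta^*=\sigma(Du^*)$. Now apply Proposition \ref{baire}. \qed

\subsection{Proof of Theorem \ref{t1}}

Lemma \ref{exist} gives a global solution $u^*$ of the monotone equation with datum $u_0$. Theorem \ref{t3}, with $E=\R^n\times(0,\infty)$, then gives a global weak solution of \eqref{main}.

Suppose that $p_0=Du_0(x_0)$ satisfies \eqref{nonmon}, and arrange that the reduced set $\OO$ still contains $q$. By Lemma \ref{local}(1), $p_0\in U'$. It suffices to show that $E_0\ne\emptyset$. Otherwise $Du^*\notin U'$ a.e., and \eqref{struct} gives
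\[
(m(Du^*)-m(p_0))\cdot(Du^*-p_0)\ge c>0\quad\text{a.e.}
\]
Put $w=u^*-u_0(x_0)-p_0\cdot(x-x_0)$. On $B_r(x_0)$ we have $w(\cdot,0)=o(r)$ as $r\to0$. By \eqref{holder}, $|w|\le o(r)+C\tau^{1/2}r$ there for $t\le\tau r^2$. Integrating \eqref{energy} for $w$ against a spatial cutoff function on $B_r(x_0)$, over $0<t<\tau r^2$, we get
\[
c\,\tau r^{n+2}\le o(r^{n+2})+C\tau^{3/2}r^{n+2}.
\]
This is false if first $\tau$ and then $r$ is taken small. \qed

\subsection{Proof of Theorem \ref{t4}}

If $\sigma$ or $-\sigma$ is monotone, then $\int_\Omega|u-p\cdot x|^2dx$ is a monotone function of $t$. It vanishes at $t=0$ and $t=T$, so $u=p\cdot x$.

Otherwise, choose the reduced set $\OO$ so large that $(\sigma(p)-\sigma(q))\cdot(p-q)$ takes both signs on it. The space of unordered pairs of distinct points of $\OO$ is connected. So this expression vanishes for some $p\ne q$. By Theorem \ref{structure}(1), this is impossible if $U=\emptyset$. For each $p\in U$, apply Proposition \ref{baire} with $E_0=E$, $u^*=p\cdot x$ and a constant $\beta^*\in R(p)$. \qed

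\section{Proof of the density lemma}\label{s7}

We first produce oscillations along one null segment. They must satisfy the equations of $L$ exactly. By the \emph{values} of a subsolution we mean the points $(Du,\beta)$.

\begin{lem}\label{wave}
Let $z_0$ be an interior point of a null segment $[z_-,z_+]\subset R$, and let $\kappa>0$. Then $z_0$ has a neighborhood $\mathcal N$ with the following property. Each subsolution on a bounded open set $E'$ with values in $\mathcal N$ has modifications, with $u'\not\equiv u$ and $\sup|u'-u|$ arbitrarily small, whose values are within $\kappa$ of $\{z_-,z_+\}$ outside a set of measure at most $\kappa|E'|$.
\end{lem}

\begin{proof}
Finitely many disjoint closed cubes fill $E'$ up to a set of small measure, so it is enough to work on one cube. Subtracting a linear function from $u$, we may assume $z_0=(0,\beta_0)$. This preserves the form of \eqref{F}. Write $V=V(0)$, and let $\xi$ be the first component of $z_+-z_-$. By Theorem \ref{structure}(1), either $\xi=0$ or $\xi\notin V^\perp$.

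\emph{Step 1: making the constraint linear.} By Theorem \ref{structure}(4), the coefficients of $F\in\mathcal P$ are linear functions of $e\in V^\perp$. So there is a vector $\nu\in\R^n$ with
\[
\nu\cdot e=\alpha\ \text{ for all }F\in\mathcal P,\qquad\nu\cdot\xi=0.
\]
Put $p=Du$ and $J=1+\nu\cdot p$, and introduce the variables
\[
y=x+u(x,t)\nu,\qquad\tilde u(y,t)=u(x,t).
\]
If $\mathcal N$ is small, then $J$ is close to $1$. The map $x\mapsto y$ is increasing on each line parallel to $\nu$, so it is a diffeomorphism on the cube. We have $D\tilde u=\tilde p$ and $\tilde u_t=u_t/J$, where
\begin{equation}\label{hodo}
\tilde p=\frac pJ,\qquad\tilde\beta=\frac{\beta+(p\cdot\beta)\nu}J.
\end{equation}
Piola's identity gives $\dv_y\tilde\beta=J^{-1}\dv_x\beta$. So $u_t=\dv\beta$ is equivalent to $\tilde u_t=\dv\tilde\beta$. The inverse transformation has the same form, with $-\nu$ in place of $\nu$. For $F\in\mathcal P$,
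\[
\frac{F(p,\beta)}J=(\alpha-\nu\cdot e)\,\tilde p\cdot\tilde\beta+e\cdot\tilde\beta+(a-c\nu)\cdot\tilde p+c,
\]
and the quadratic term vanishes. Hence, for some constant matrix $A$, the equations of $L$ become
\begin{equation}\label{linear}
\tilde\beta-\beta_0-A\tilde p\in V.
\end{equation}
On $[z_-,z_+]$ we have $J=1$. Its image under \eqref{hodo} is a segment $z_0+[t_-,t_+](\xi,\gamma)$, where $t_-<0<t_+$, $\xi\cdot\gamma=0$ and $\gamma-A\xi\in V$.

\emph{Step 2: localized waves.} We adapt the potentials of \cite{KY1,Ya} to \eqref{linear}. Let $\mathcal D=\dv(AD\,\cdot)$, acting componentwise on vector fields. Let $\Phi$ and $b_0$ be smooth compactly supported vector fields with values in $V$, with $\dv b_0=0$. Then
\[
w=\dv\Phi,\qquad b=ADw+\Phi_t-\mathcal D\Phi+b_0
\]
satisfy $w_t=\dv b$ and $b-ADw\in V$. So $(\tilde u+w,\tilde\beta+b)$ still satisfies the equation and \eqref{linear}.

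Let $0\le\chi\le1$ be a cutoff function equal to $1$ on most of the image of the cube. Let $\psi$ be smooth and periodic, with $\psi''\in[t_-,t_+]$ everywhere and $\psi''\in\{t_-,t_+\}$ on most of a period. If $\xi=0$, take
\[
\Phi=\rho\,\chi\,\psi'(t/\rho)\,\gamma,\qquad b_0=0.
\]
If $\xi\ne0$, choose $v\in V$ with $v\cdot\xi=1$. The vector $v'=\gamma-A\xi+(\xi\cdot A\xi)v$ lies in $V\cap\xi^\perp$. With $f=\rho\,\chi\,\psi'(\xi\cdot y/\rho)$, take
\[
\Phi=\rho^2\chi\,\psi(\xi\cdot y/\rho)\,v,\qquad b_0=(v\cdot Df)v'-(v'\cdot Df)v.
\]
In both cases $w\not\equiv0$ for small $\rho$, and as $\rho\to0$,
\[
w=O(\rho),\qquad(Dw,b)=\chi\psi''\,(\xi,\gamma)+O(\rho).
\]
So the new values are close to the image segment everywhere, and close to its endpoints on most of the domain. The errors are as small as we like if $\mathcal N$ and $\rho$ are small.

\emph{Step 3: returning to the cube.} The map $y\mapsto y-(\tilde u+w)\nu$ has Jacobian close to $1$. It is increasing on lines parallel to $\nu$, and it agrees with $y\mapsto y-\tilde u\nu$ outside a compact set. So it is a diffeomorphism onto the original cube, and it nearly preserves measure.

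Transforming back, we get a smooth pair $(u',\beta')$ with $u'_t=\dv\beta'$, equal to $(u,\beta)$ near the boundary of the cube. Also $u'\not\equiv u$ and $u'-u=O(\rho)$. Its values lie in $L$ and are close to the compact set $[z_-,z_+]\subset R$. Since $R$ is open in $L$, it is a subsolution, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
Part (2) follows from Lemma \ref{wave}, applied to a vertical segment and a small cube.

For (1), call a point $z\in R$ over $U$ \emph{good} if, for each $\kappa>0$, it has a neighborhood $\mathcal N$ with the following property. Each subsolution on a bounded open set $E'$ with values in $\mathcal N$ has modifications, with $\sup|u'-u|$ arbitrarily small, whose values lie in $R_\epsilon$ outside a set of measure at most $\kappa|E'|$.

The points of $R_\epsilon$ over $U$ are good. Suppose that the endpoints of a null segment in $R$ are good. Then so is each interior point. Indeed, first apply Lemma \ref{wave}, and then modify again on the two open sets where the values are near the endpoints. By parts (2) and (3) of Theorem \ref{structure} and induction on the number of segments, every point of $R$ over $U$ is good.

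Finally, the values of $(u,\beta)$ on a compact neighborhood of $E_1$ form a compact set of good points, and $\delta$ has a positive lower bound there. Cover $E_1$, up to a null set, by finitely many disjoint open cubes in this neighborhood. Take them so small that the values on each lie in one of the sets $\mathcal N$ for a given small $\kappa$. Modifying the subsolution on each cube proves (1).
\end{proof}

\end{document}
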